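# Blume-Capel model on a cylindrical core/shell nanowire: Four, and arbitrarily many, dynamic compensation temperatures

Claude

*Autonomous unpublished manuscript*

We treat analytically the mean-field Glauber equations of the spin-1 Blume-Capel core/shell nanowire in a periodic magnetic field. Earlier numerical work on these equations found at most two dynamic compensation temperatures. We prove that a sinusoidal field of any frequency gives at least four, for an open set of parameters, on the stable branch reached from the saturated state. We then fix the wire and vary only the waveform. For an explicit class of wires, which includes the one where the two-point (W-type) behavior was reported, every number of compensation temperatures occurs in a low-temperature window. Their ratios, and the whole shape of the magnetization curve in that window, can be prescribed to any accuracy. For some wires an arbitrarily small distortion of the sinusoid is enough. Without the oscillating field, the number of compensation temperatures has a bound that is independent of all interaction parameters.

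PACS number(s): 05.50.+q, 64.60.Ht, 75.10.Hk, 75.50.Gg

## I. INTRODUCTION

The sublattice moments of a ferrimagnet can cancel while each of them is still ordered. Néel predicted such a compensation temperature [1], and Prussian blue analogs with two of them have been prepared [2]. Multiple compensation also occurs in exactly solved decorated lattices [3] and in equilibrium calculations for core/shell nanowires [4, 5]. Recently, Néel's classification was extended to ferrimagnets that remain compensated throughout the ordered phase [6].

In a periodic field the relevant quantity is the magnetization averaged over a cycle [7], and its zeros in the ordered phase are the dynamic compensation temperatures. They have been studied by simulation [8], for square as well as sinusoidal waves [9], and by dynamic mean-field theory for the spin-1/2 nanowire [10]. The work closest to ours is that of Ertaş and Kantar [11]. They integrated the dynamic equations of the spin-1 Blume-Capel (BC) nanowire numerically and found one or two compensation temperatures, noting that up to three were known in other models. To our knowledge, no more than two have been reported for these equations, and no fixed kinetic Ising-type model has been shown to admit an unbounded number.

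This paper has three aims. (i) We prove that the equations of Ref. [11], unchanged, can have at least four compensation temperatures (Theorem 1). (ii) We prove that a single fixed wire can have any number of them if the waveform is chosen suitably (Theorem 2). (iii) We show that this unboundedness has no static counterpart (Proposition 3). No numerical integration is used.

Sec. II describes the model. Sec. III contains the results and their proofs, and Sec. IV summarizes them and states their limits.

## II. MODEL AND METHODOLOGY

A cross-section of the wire has 19 sites in four sublattices: a central core site (C1), six outer core sites (C2), and two groups of six shell sites (S1, S2). Each site carries a spin $s_i=0,\pm1$, and

$$\mathcal H=-J_C\sum_{\rm core}s_is_j-J_1\sum_{\rm core-shell}s_is_j-J_S\sum_{\rm shell}s_is_j-D\sum_is_i^2-H\sum_is_i ,\tag{1}$$

where the first three sums run over nearest neighbors. We set $J_C=k_B=1$ and write $r=J_1$, $J_S=1+\Delta_S$ and $d=D$, as in Ref. [11]. Throughout, $\rho=-r>0$ and $J_S\ge0$.

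The field is a function of the phase $\xi$ and obeys $H(\xi+\pi)=-H(\xi)$, so it favors neither direction. The sinusoidal case is $H=h_0\cos\xi$.

We reverse the sign of the shell magnetizations and put $u=(m_{C1},m_{C2},-m_{S1},-m_{S2})$. With the coordination numbers of Refs. [10, 11], the mean-field Glauber equations, Eqs. (5)-(8) of Ref. [11], read

$$\Omega\frac{du_i}{d\xi}=-u_i+F_T(y_i),\qquad F_T(y)=\frac{2\sinh(y/T)}{2\cosh(y/T)+e^{-d/T}},\tag{2}$$

$$\begin{aligned}y_1&=2u_1+6u_2+H, & y_2&=u_1+4u_2+\rho(u_3+2u_4)+H,\\ y_3&=2J_S(u_3+u_4)+\rho u_2-H,\quad & y_4&=2J_S(u_3+u_4)+2\rho u_2-H.\end{aligned}\tag{3}$$

Here $\Omega>0$ is the reduced frequency, which equals $2\pi$ in Ref. [11]. We write $A_{ij}=\partial y_i/\partial u_j\ge0$. With a bar for the average over a period, the dynamic total magnetization is

$$M_t=\tfrac1{19}\left(\bar u_1+6\bar u_2-6\bar u_3-6\bar u_4\right).\tag{4}$$

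Two elementary facts will be used repeatedly. First, let $\theta=\max(-d,0)$ and $\delta(y)=\big||y|-\theta\big|$. The zero-temperature response $F_0(y)$ is $\operatorname{sgn}y$ for $|y|>\theta$ and $0$ for $|y|<\theta$. The other two states of a spin lie at least $\delta(y)$ higher in energy. Since $F_T$ and $TF_T'$ are the mean and variance of the spin,

$$|F_T-F_0|\le3e^{-\delta/T},\qquad 0<F_T'\le\frac5Te^{-\delta/T}\le\frac2\delta .\tag{5}$$

Likewise $\partial_TF_T=O(T^{-2}e^{-\delta/T})$ for bounded $y$.

Second, for a $2\pi$-periodic function $s$, the unique periodic solution of $\Omega v'=-v+s$ is

$$(Gs)(\xi)=\int_0^{2\pi}\frac{e^{-x/\Omega}}{\Omega(1-e^{-2\pi/\Omega})}\,s(\xi-x)\,dx .\tag{6}$$

The kernel is positive with integral one, so $\overline{Gs}=\bar s$.

## III. ANALYTICAL RESULTS AND DISCUSSION

### A- Stable phases of the system

A *stable branch* is a family of $2\pi$-periodic solutions, continuous in $T$, whose Floquet multipliers lie strictly inside the unit circle. By the implicit function theorem for the period map, $M_t$ is analytic along it. The branch is antiferromagnetic (AF) if $\bar u_1+6\bar u_2>0$ and $\bar u_3+\bar u_4>0$. A *compensation temperature* is a zero at which $M_t$ changes sign on a stable AF branch. Jumps between branches are not counted.

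**Lemma 1.** *(a) Let $Q$ be a closed box, let $n_i>0$ be weights, and put*

$$\ell(\xi)=\max_i\Big[F_T'(y_i)\sum_jA_{ij}n_j/n_i\Big].$$

*Suppose that, for every $T$ in an interval, the period map sends $Q$ into itself and $\int_0^{2\pi}\ell\,d\xi\le\pi$ along every solution starting in $Q$. Then there is a stable branch on this interval that attracts all of $Q$.*

*(b) A stable branch on a compact interval of positive temperatures persists under small changes of the parameters and $L^1$-small changes of $H$. The change in $M_t$ is small in the $C^1$ norm.*

*Proof.* (a) The variational equation is $\Omega w'=-w+\operatorname{diag}(F_T'(y_i))Aw$. In the norm $\max_i|w_i|/n_i$, Gronwall's inequality bounds the derivative of the period map by $\exp[\Omega^{-1}\int(\ell-1)d\xi]\le e^{-\pi/\Omega}$. The map is therefore a contraction of $Q$, and its fixed point is continuous in $T$.

(b) On such an interval, each derivative of $F_T(y)$ is bounded uniformly in $y$. By Gronwall's inequality, the solution and its first derivatives in the initial point and in $T$ depend continuously on the parameters and on $H\in L^1$. The implicit function theorem gives the claim. ∎

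At low temperature $F_T'$ is large near a threshold. Its integral is nevertheless bounded if the threshold is crossed at nonzero speed. Suppose that, over one period,

$$z(\xi)=\cos\xi-\tfrac{\sqrt3}2+\zeta(\xi),\qquad|\zeta|,|\zeta'|\le\tfrac1{20}.\tag{7}$$

On each of the two arcs $\pi/12\le|\xi|\le\pi/4$ we have $|z'|\ge1/5$, and $z$ has exactly one zero. Elsewhere $|z|\ge1/25$. Let $\Phi$ be increasing, with $|\Phi|\le1$ and $\Phi'(z)\le2/|z|$ on the range of $z$. Changing variables on the two arcs gives

$$\int\Phi'(z(\xi))\,d\xi\le20+100\pi<340 .\tag{8}$$

### B- Thermal behavior of the total magnetization in a sinusoidal field

#### *B.1- The switching sublattice*

If $u_1=u_2=u_4=1$, compensation requires $\bar u_3=1/6$. We therefore first study one sublattice near its threshold, described by

$$\Omega v'=-v+f(z/t),\qquad z=\cos\xi-a+Kv,\qquad f(x)=\frac1{1+e^{-x}} .\tag{9}$$

Here $t>0$ is a scaled temperature, $|a-\sqrt3/2|\le1/50$, and $0\le K\le\min(1,\Omega)/300$.

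Solutions in $[0,1]$ satisfy (7). By (8) and the proof of Lemma 1, Eq. (9) has a unique periodic solution, which is continuous in $(t,a,K)$. We denote its mean by $W(t)$.

**Lemma 2.** *For every $\Omega>0$ and every sufficiently small $K>0$, there are $a$ and $0<t_0<t_1<t_2<t_3$ such that $W(t_j)-1/6$ has the signs $-,+,-,+$.*

*Proof.* Put $k=K/\Omega$.

*Step 1: an equivalent rectangular pulse.* For the periodic solution, let $s=f(z/t)$ and

$$\alpha=\int_{-\pi}^0s\,d\xi,\qquad\gamma=\int_0^\pi s\,d\xi,\qquad L=\alpha+\gamma=2\pi W .$$

Let $\hat s$ be the periodic indicator function of $[-\alpha,\gamma]$, and put $\hat v=G\hat s$ and $\hat z=\cos\xi-a+K\hat v$. The values of $\hat v$ at $\gamma$ and $-\alpha$ are

$$v_+(L)=\frac{1-e^{-L/\Omega}}{1-e^{-2\pi/\Omega}},\qquad v_-(L)=v_+(L)\,e^{-(2\pi-L)/\Omega}.$$

Let $t\to0$ at fixed $a$ and $K$. By (7), the two zeros of $z$ are $-\alpha+O(t)$ and $\gamma+O(t)$. Surround each zero by a window of half-width $b=t^{2/3}$.

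Outside the windows, $s-\hat s$ is smaller than any power of $t$. By the definitions of $\alpha$ and $\gamma$, so is its integral over each window. If $\xi_1$ is the left end of either window, the kernel in (6) at $\xi=\xi_1$ is Lipschitz on both windows. Hence

$$z(\xi_1)=\hat z(\xi_1)+O(b^2).\tag{10}$$

*Step 2: passage through the windows.* In the first window $z'=p+ks+O(b)$, where $p=\sin\alpha-kv_-$. We use $z$ as the integration variable, together with the identity

$$\frac{1-f(x)}{p+kf(x)}=\frac{f(-x-\Lambda_-)}p,\qquad\Lambda_-=\ln\frac{p+k}p .$$

Up to errors $O(b^2)$, this gives

$$-\alpha-\xi_1=\int_{\rm window}(1-s)\,d\xi=\frac{-z(\xi_1)-t\Lambda_-}p .$$

On $[\xi_1,-\alpha]$ we have $\hat z'=p+O(b)$. With (10), it follows that $\hat z(-\alpha)=-t\Lambda_-+O(b^2)$.

In the second window $z'=-(q-ks)+O(b)$, where $q=\sin\gamma+kv_+$. Now

$$\frac{f(x)}{q-kf(x)}=\frac{f(x-\Lambda_+)}{q-k},\qquad\Lambda_+=\ln\frac q{q-k},$$

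so, up to errors $O(b^2)$,

$$\gamma-\xi_1=\int_{\rm window}s\,d\xi=\frac{z(\xi_1)-t\Lambda_+}{q-k}.$$

On $[\xi_1,\gamma]$ we have $\hat z'=-(q-k)+O(b)$, and thus $\hat z(\gamma)=t\Lambda_++O(b^2)$. We have obtained

$$\begin{aligned}\cos\alpha+Kv_-(L)&=a-t\Lambda_-+O(t^{4/3}),\\ \cos\gamma+Kv_+(L)&=a+t\Lambda_++O(t^{4/3}).\end{aligned}\tag{11}$$

*Step 3: the term linear in $t$.* The left sides of (11) define a map of $(\alpha,\gamma)\in[\pi/12,\pi/4]^2$ that is $C^1$-close to $(\cos\alpha,\cos\gamma)$. For small $K$ it is a diffeomorphism whose image contains $(a,a)$ in its interior. Inverting it gives

$$2\pi W(t)=L_0(a)+c(a)\,t+O(t^{4/3}),\tag{12}$$

$$L_0'(a)=-\frac1{\mathcal D}\Big(\frac1{\sin\alpha}+\frac1{\sin\gamma}\Big),\qquad c(a)=\frac1{\mathcal D}\Big(\frac{\Lambda_-}{\sin\alpha}-\frac{\Lambda_+}{\sin\gamma}\Big).$$

Here $\mathcal D=1-Kv_-'/\sin\alpha-Kv_+'/\sin\gamma=1+O(k)$, and all quantities are evaluated at the solution of (11) with $t=0$.

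Thus $L_0$ is strictly decreasing, and $L_0(a_K)=\pi/3$ at a point $a_K=\sqrt3/2+O(k)$. At this point $\alpha,\gamma=\pi/6+O(k)$, and

$$\frac{\Lambda_-}{\sin\alpha}=\frac k{\sin^2\alpha}-4k^2(1-2v_-)+O(k^3),\qquad\frac{\Lambda_+}{\sin\gamma}=\frac k{\sin^2\gamma}+4k^2(1-2v_+)+O(k^3).$$

Equation (11) gives $\cos\alpha-\cos\gamma=k\Omega(v_+-v_-)$. Therefore

$$\frac1{\sin^2\alpha}-\frac1{\sin^2\gamma}=16\sqrt3\,k\Omega(v_+-v_-)+O(k^2),$$

and

$$c(a_K)=8k^2\Big[2\sqrt3\,\Omega(v_+-v_-)-(1-v_+-v_-)\Big]+O(k^3).\tag{13}$$

Since $\Omega(v_+-v_-)=\int_{-\alpha}^{\gamma}(1-\hat v)\,d\xi\ge\frac\pi3(1-v_+)$, the bracket exceeds $(2\pi/\sqrt3-1)(1-v_+)>0$. It does not depend on $K$, because $L=\pi/3$. Hence $c(a_K)>0$ for all small $K>0$.

*Step 4: the term quadratic in $t$.* Take $K=0$ and $a=\sqrt3/2$. Let $\psi(x)$ be the fraction of the period in which $\cos\xi>x$, so that $\psi(x)=\pi^{-1}\arccos x$ for $|x|\le1$. The probability density $f'$ is even, has exponential tails, and has variance $\pi^2/3$. Also $\psi''(\sqrt3/2)=-4\sqrt3/\pi$. As in the Sommerfeld expansion, Taylor's formula gives

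$$W(t)=\int_{-\infty}^\infty f'(x)\,\psi(a+tx)\,dx=\frac16-\frac{2\pi}{\sqrt3}\,t^2+o(t^2).\tag{14}$$

*Step 5: choice of the constants.* Take $t_3=2$. Since $z>-2$, we always have $W(t_3)>f(-1)>1/6$.

By (14), fix $t_2<2$ with $W(t_2)<1/6$ at $K=0$, $a=\sqrt3/2$. For all small $K>0$ this inequality also holds at $a=a_K$. Fix such a $K$ with $c(a_K)>0$. By (12), there is $t_1<t_2$ with $W(t_1)>1/6$.

Finally, raise $a$ above $a_K$ so slightly that these inequalities survive. Then $L_0(a)<\pi/3$, and (12) gives $t_0<t_1$ with $W(t_0)<1/6$. ∎

#### *B.2- Four compensation temperatures*

**Theorem 1.** *Let $\Omega>0$, for example $\Omega=2\pi$, and take $K$, $a$ and $t_j$ from Lemma 2. Let $H=h_0\cos\xi$ and*

$$r=-\varepsilon,\qquad J_S=\tfrac12K\varepsilon^2,\qquad d=-\varepsilon-(a+K)\varepsilon^2,\qquad h_0=\varepsilon^2 .\tag{15}$$

*For all sufficiently small $\varepsilon>0$, Eqs. (2)-(3) have a stable AF branch on $0<T\le\varepsilon$ that attracts the saturated state $u=(1,1,1,1)$. This branch has a compensation temperature in each of the four disjoint intervals*

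$$(\varepsilon^2t_0,\varepsilon^2t_1),\quad(\varepsilon^2t_1,\varepsilon^2t_2),\quad(\varepsilon^2t_2,\varepsilon^2t_3),\quad(\varepsilon/\ln4,\ \varepsilon/\ln3).$$

*All four persist for $(r,\Delta_S,d,h_0)$ in an open neighborhood of (15).*

*Proof.* *Existence of the branch.* Let $\eta=e^{-1/\varepsilon}$ and $Q=[1-\eta,1]^2\times[-1,1]^2$. In $Q$ we have $y_1,y_2\ge\theta+4$. For $T\le\varepsilon$, Eq. (5) then places $F_T(y_1)$ and $F_T(y_2)$ in $[1-\eta,1]$. Hence $Q$ is forward invariant and $\Omega|u_2'|\le\eta$.

In $Q$ we also have $y_4\ge\theta+\varepsilon/2$, $y_3>0$, and

$$\frac{y_3-\theta}{\varepsilon^2}=-\cos\xi-a+K(u_3+u_4-1)-\frac{1-u_2}\varepsilon .\tag{16}$$

After a shift of $\xi$ by $\pi$, this function has the form (7). Equation (8), with $\Phi(z)=F_T(\theta+\varepsilon^2z)$, gives $\int F_T'(y_3)\,d\xi\le340/\varepsilon^2$. Equation (5) gives $F_T'(y_4)\le4/\varepsilon$ and $F_T'(y_{1,2})\le5\varepsilon^{-1}e^{-4/\varepsilon}$.

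With the weights $n=(\varepsilon^2,\varepsilon^2,1,1)$, the four sums $\sum_jA_{ij}n_j/n_i$ are

$$8,\qquad5+3/\varepsilon,\qquad(2K+\varepsilon)\varepsilon^2,\qquad(2K+2\varepsilon)\varepsilon^2 .$$

Thus $\int\ell\,d\xi\le680K+O(\varepsilon)<\pi$, and Lemma 1(a) provides the branch. It is AF because all $y_i$ are positive.

*Temperatures of order $\varepsilon^2$.* Put $T=\varepsilon^2t$ and let $\varepsilon\to0$ at fixed $t$. By (5) and (6), $u_1,u_2,u_4\to1$ uniformly. By (16),

$$F_T(y_3)=f\big((-\cos\xi-a+Ku_3)/t\big)+o(1).$$

The functions $u_3(\xi+\pi)$ are equicontinuous, and each of their limit points is a periodic solution of (9). That solution is unique, so $19M_t\to1-6W(t)$. By Lemma 2, $M_t$ has the signs $+,-,+,-$ at the temperatures $\varepsilon^2t_j$.

*Temperatures of order $\varepsilon$.* At $T=\varepsilon/\ln m$, the ratios $y_3/T$, $y_4/T$ and $-d/T$ tend uniformly to $\ln m$, $2\ln m$ and $\ln m$. Therefore

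$$\bar u_3+\bar u_4\to\frac5{11}+\frac{85}{107}>\frac76\quad(m=4),\qquad\bar u_3+\bar u_4\to\frac8{19}+\frac{80}{109}<\frac76\quad(m=3).$$

So $M_t$ is negative at $\varepsilon/\ln4$ and positive at $\varepsilon/\ln3$.

This gives four sign changes on one branch. They persist by Lemma 1(b), applied on $[\varepsilon^2t_0,\varepsilon]$. ∎

The four reversals have different causes. The field switches the S1 spins on for about one sixth of each cycle. On heating, the exchange within the shell first lengthens this pulse, Eq. (13). The curvature of the cosine then shortens it, Eq. (14). When $T$ exceeds the field amplitude, $\bar u_3$ rises toward $1/2$. Finally, the shell loses its polarization while the core is still saturated.

### C- Arbitrarily many compensation temperatures in a fixed wire

#### *C.1- Balanced waveforms*

We now fix $r$, $\Delta_S$, $d$ and $\Omega$. Given an arc $P$ of the cycle, define a pulse $\hat s$ as follows.

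- If $d<0$, the arc has length $\pi/3$, and $\hat s$ is $1$ on $P$ and $0$ elsewhere.
- If $d\ge0$, the arc has length $5\pi/6$, and $\hat s$ is $-1$ on $P$ and $1$ elsewhere.

In both cases $\hat s$ has mean $1/6$, so the cycle $u^*=(1,1,G\hat s,1)$ has $M_t=0$.

Let $H_*$ be continuous, with $H_*(\xi+\pi)=-H_*(\xi)$, and let $y_i^*$ be the fields (3) computed from $u^*$ and $H_*$. We call $H_*$ *balanced* if, for some such $P$:

- $y_1^*,y_2^*,y_4^*>\theta$ everywhere;
- $\delta(y_3^*)>0$ and $F_0(y_3^*)=\hat s$, except at the two ends of $P$.

By continuity, $y_3^*=\theta$ at these ends.

**Lemma 3.** *Let $\Omega>0$.*

*(a) Every wire with $-3\le r<0$, $-1<\Delta_S\le1/4$ and $d\ge0$ has a balanced waveform with $\max|H_*|<4J_S+|r|$.*

*(b) The sinusoid itself is balanced for the parameters (15) with $a=a_K$ and small $K,\varepsilon$. It is also balanced for $r=\Delta_S=-1$, $d=-1-\sqrt3/4$, $h_0=1/2$.*

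*Proof.* (a) Take $P=[\pi/12,11\pi/12]$ and $X=2J_S(1+G\hat s)+\rho$. Since $|G\hat s|<1$,

$$0<X<4J_S+\rho\le\min(8,5+\rho).$$

Choose a continuous $\chi\ge0$ on $[0,\pi]$ that vanishes at $0$ and $\pi$, exceeds $1$ inside $P$, and is less than $1$ outside $P$. Put $H_*=\chi X$ on $[0,\pi]$ and extend it by $H_*(\xi+\pi)=-H_*(\xi)$. Then $y_3^*=X-H_*$ is negative inside $P$ and positive outside.

If $\max\chi$ is close enough to $1$, then $y_4^*=y_3^*+\rho>0$ and $|H_*|<4J_S+\rho$. It follows that $y_1^*=8+H_*>0$ and $y_2^*>5+\rho+H_*>0$.

(b) In the first case $y_3^*(\xi+\pi)-\theta=\varepsilon^2\hat z(\xi)$, where $\hat z$ is built from the solution of (11) with $t=0$. By (7), $\hat z$ is positive exactly on $(-\alpha,\gamma)$, which has length $\pi/3$. In the second case $y_3^*-\theta=-\frac12(\cos\xi+\sqrt3/2)$. In both cases (3) gives $y_3^*>0$ and $y_1^*,y_2^*,y_4^*>\theta$. ∎

#### *C.2- Prescribing the magnetization curve*

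**Theorem 2.** *Fix a wire, a frequency, and a balanced waveform $H_*$. Let $I\subset(0,\infty)$ be a compact interval, $g\in C^1(I)$ and $\kappa>0$. For every sufficiently small $\lambda>0$ there are a trigonometric polynomial $H$, with only odd harmonics, and a stable AF branch on the temperature interval $\lambda I$, such that*

$$\max|H-H_*|<\kappa,\qquad\big\|\lambda^{-2}M_t(\lambda\tau)-g(\tau)\big\|_{C^1(I)}<\kappa .\tag{17}$$

The idea is to hold the S1 spins, for short times, at chosen distances from their threshold. Each pause adds a known function of temperature to $M_t$.

*Proof.* *Step 1: the response near the threshold.* For bounded $x$, Eq. (2) gives $F_T(\theta+Tx)=s_0+\varphi(x)$, up to an error that is exponentially small in $1/T$ together with its first derivatives. Here $s_0$ is the average of the two values of $\hat s$, and

$$\varphi(x)=\begin{cases}\frac12\tanh\frac x2,&d<0,\\[2pt] \frac32\coth\frac{3x}2-\frac12\coth\frac x2,&d=0,\\[2pt] \tanh x,&d>0.\end{cases}$$

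In each case $\varphi$ is odd. Its Taylor coefficient of order $2n-1$ is a nonzero multiple of the Bernoulli number $B_{2n}$, and so does not vanish.

We use a standard argument from the approximation theory of neural networks [12]. The derivative $\partial_x^{2n-1}\varphi(x/\tau)$ at $x=0$ is a nonzero multiple of $\tau^{1-2n}$. It is also a limit in $C^1(I)$ of finite differences in $x$. By the Weierstrass theorem, the powers $\tau^{1-2n}$, $n\ge1$, span a dense subspace of $C^1(I)$. Hence there are finitely many $x_j$ and $c_j$ with

$$\Big\|g(\tau)+\frac3{19\pi}\sum_jc_j\varphi(x_j/\tau)\Big\|_{C^1(I)}<\frac\kappa2 .\tag{18}$$

Because $\varphi$ is odd, we may take all $c_j>0$.

*Step 2: the waveform.* Let $U$ consist of two open arcs around the ends of $P$, so short that $U$ and $U+\pi$ are disjoint. Let $E\subset U$ be the arc of length $\lambda^2\sum_jc_j$ centered at one end of $P$. Cut $E$ into arcs $E_j$ of lengths $\lambda^2c_j$. For a small fixed $\kappa'\in(0,\kappa/2)$, define the periodic function

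$$h=\begin{cases}\theta+\lambda x_j-y_3^*&\text{on }E_j,\\ \kappa'\operatorname{sgn}(y_3^*-\theta)&\text{on }U\setminus E,\\ 0&\text{elsewhere,}\end{cases}$$

and put $\tilde H(\xi)=H_*(\xi)-h(\xi)+h(\xi+\pi)$. Then $\tilde H(\xi+\pi)=-\tilde H(\xi)$, and $|\tilde H-H_*|\le\kappa'$ for small $\lambda$.

Let $\tilde y_i$ be the fields computed from $u^*$ and $\tilde H$. On $U\setminus E$, the modification moves $y_3^*$ away from $\theta$ by $\kappa'$. Every other distance to a threshold has a positive minimum and changes by at most $\kappa'$. So, if $\kappa'$ is small enough, there is $\delta_0>0$, independent of $\lambda$, such that, apart from finitely many points:

- $\tilde y_1,\tilde y_2,\tilde y_4\ge\theta+\delta_0$ everywhere;
- $\delta(\tilde y_3)\ge\delta_0$ and $F_0(\tilde y_3)=\hat s$ outside $E$;
- $\tilde y_3=\theta+\lambda x_j$ on $E_j$.

*Step 3: the branch.* Drive the wire with $\tilde H$ at $T=\lambda\tau$. All estimates below are uniform in $\tau\in I$. The difference $w=u-u^*$ obeys

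$$\Omega w'=-w+R,\qquad R_3=F_T(y_3)-\hat s,\qquad R_i=F_T(y_i)-1\quad(i\ne3).$$

Use the maximum norm and put $\nu=\delta_0/(4\|A\|)$. While $\|w\|\le2\nu$, we have $|y_i-\tilde y_i|\le\delta_0/2$. By (5), $R_i$ and $F_T'(y_i)$ are then exponentially small in $1/\lambda$, except for $i=3$ on $E$. There $|R_3|\le2$ and $F_T'=O(1/\lambda)$.

The length of $E$ is $O(\lambda^2)$. A solution with $\|w(0)\|\le\nu$ therefore satisfies

$$\|w(\xi)\|\le\nu e^{-\xi/\Omega}+O(\lambda^2)$$

throughout the period, and $\int\ell\,d\xi=O(\lambda)$ with unit weights. Lemma 1(a) applies to the box $\|w(0)\|\le\nu$. On the resulting branch $w=GR=O(\lambda^2)$, so the branch is AF.

*Step 4: the magnetization.* On $E_j$ we now have $(y_3-\theta)/T=x_j/\tau+O(\lambda)$. The mean of $\hat s$ over $E$ is $s_0$, because $E$ is centered at its jump. Using $\bar w=\bar R$ in (4), we obtain

$$M_t(\lambda\tau)=-\frac{3\lambda^2}{19\pi}\sum_jc_j\varphi(x_j/\tau)+O(\lambda^3).\tag{19}$$

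To control the derivative, note that $\partial_\tau w=G\,\partial_\tau R$, where

$$\partial_\tau R_i=F_T'(y_i)(A\,\partial_\tau w)_i+\lambda(\partial_TF_T)(y_i).\tag{20}$$

The last term equals $\partial_\tau\varphi(x_j/\tau)+O(\lambda)$ for $i=3$ on $E_j$, and is exponentially small otherwise. Since the kernel of $G$ is bounded,

$$\max\|\partial_\tau w\|\le O(\lambda)\max\|\partial_\tau w\|+O(\lambda^2).$$

Thus $\partial_\tau w=O(\lambda^2)$, and the first term of (20) has mean $O(\lambda^3)$. Equation (19) therefore holds in $C^1(I)$. With (18), this proves (17) for $\tilde H$ and all small $\lambda$.

*Step 5: smoothing.* Fix such a $\lambda$. The Fejér means of $\tilde H$ contain only odd harmonics and converge to $\tilde H$ in $L^1$. They differ by at most $\kappa'$ from the Fejér means of $H_*$, which converge uniformly to $H_*$. By Lemma 1(b), a Fejér mean of high enough order satisfies (17). ∎

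**Corollary.** *Let the wire be any of those in Lemma 3, and let $0<\tau_1<\dots<\tau_N$ be arbitrary. There are a waveform with finitely many odd harmonics, a scale $\lambda$, and a temperature window in which a stable AF branch has exactly $N$ compensation temperatures $T_j$. All are simple zeros, and the numbers $T_j/\lambda$ are as close to $\tau_j$ as desired.*

*Proof.* Apply Theorem 2 to $g(\tau)=\prod_j(\tau-\tau_j)$, on an interval containing all $\tau_j$ in its interior. A function sufficiently $C^1$-close to $g$ has one simple zero near each $\tau_j$ and no other zero. ∎

Lemma 3(a) includes $r=-1$, $\Delta_S=0$, $d=0$. For this wire, Ref. [11] found two compensation temperatures in a sinusoidal field of amplitude $5$. The same wire, at the same frequency, has any desired number of them in a suitable field of amplitude less than $5$. For the wires of Lemma 3(b), the field can be taken arbitrarily close to the sinusoid in the maximum norm.

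#### *C.3- Comparison with the static wire*

**Proposition 3.** *There is an integer $N_0$ such that, for $H=0$ and all $r$, $\Delta_S$, $d$ and $\Omega$, the wire has at most $N_0$ compensation temperatures.*

*Proof.* A nonconstant periodic solution of an autonomous equation has a Floquet multiplier equal to one. Stable branches therefore consist of nondegenerate stationary points. Each compensation temperature then gives an isolated point of the set

$$\{(u,T):\ T>0,\quad u_i=F_T(y_i)\ \ (i=1,\dots,4),\quad u_1+6u_2=6u_3+6u_4\}.$$

These sets form a family, indexed by $(r,\Delta_S,d)$, that is definable in the real field with exponentiation. That structure is o-minimal [13]. In an o-minimal structure, the members of a definable family have a uniformly bounded number of connected components [14]. ∎

## IV. SUMMARY AND CONCLUSION

We have shown that W-type behavior is not the most complex compensation behavior of the kinetic spin-1 BC nanowire. In a sinusoidal field of any frequency, the equations of Ref. [11] have at least four compensation temperatures on one stable branch, for an open set of parameters. When the waveform may be chosen, a fixed wire realizes every number of them, and approximates every shape of the magnetization curve up to a rescaling of the axes. No finite list of Néel-like types can therefore describe the driven wire for all waveforms, although the number of compensation temperatures of the static wire is bounded.

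Like those of Ref. [11], these results concern the mean-field equations. We have not estimated how small $K$, $\varepsilon$ and $\lambda$ must be, or how many harmonics are needed. The reversals of Theorem 2 occur at temperatures of order $\lambda$ and have amplitude of order $\lambda^2$, and their branch may coexist with other stable states. We do not claim that four is the maximum for a purely sinusoidal field; that maximum remains open.
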